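# A short proof of the Akagi–Salin theorem on energy solutions of fractional nonlinear diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Akagi and Salin on sign-changing energy solutions of $\partial_t(|u|^{q-2}u)+(-\Delta)^\theta u=0$ in a bounded domain, for all $1<q<\infty$ and $0<\theta\le1$. Existence follows from one a priori bound and one passage to the limit. The energy estimates are then derived from the equation itself. The proof uses no compact embedding, no approximation of the data, no subdifferential calculus and no nonlinear semigroup theory, and it avoids the Bénilan–Gariepy theorem. It also shows that the energy inequality is an equality and that solutions are strongly continuous in the energy space.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be bounded and open, $1<q<\infty$ and $0<\theta\le1$. Write $Q=\Omega\times(0,\infty)$ and $L^p=L^p(\Omega)$, with norm $\|\cdot\|_p$.

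If $\theta=1$, let $V=H^1_0(\Omega)$ and $(v,\varphi)=\int\nabla v\cdot\nabla\varphi$. If $\theta<1$, let $V=\{v\in H^\theta(\mathbb R^d):v=0\text{ a.e. outside }\Omega\}$ and
$$(v,\varphi)=\frac12\iint_{\mathbb R^d\times\mathbb R^d}\frac{(v(x)-v(y))(\varphi(x)-\varphi(y))}{|x-y|^{d+2\theta}}\,dx\,dy .$$
By Poincaré's inequality, $V$ is a separable Hilbert space continuously embedded in $L^2$. The norms of $V$ and $V^*$ are denoted by $\|\cdot\|$ and $\|\cdot\|_*$. The operator $A=(-\Delta)^\theta:V\to V^*$ is the Riesz isometry. A function $f\in L^1$ belongs to $V^*$ if $\varphi\mapsto\int f\varphi$ is $\|\cdot\|$-bounded on the dense subspace $V\cap L^\infty$.

Put $a^{[p]}=|a|^p\operatorname{sgn}a$. For $p>1$ put $p'=p/(p-1)$ and $c_p=4/(pp')$. Throughout,
$$\rho=u^{[q-1]},\qquad w=u^{[q/2]},\qquad D=\{v\in V\cap L^q:\ v^{[q-1]}\in V^*\},$$
and likewise $\tilde\rho=\tilde u^{[q-1]}$, $\rho_n=u_n^{[q-1]}$, and so on.

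As in [1], a *weak solution* on $[0,T]$ with datum $\rho_0\in V^*$ is a function $u\in L^q(\Omega\times(0,T))\cap L^2_{\rm loc}((0,T];V)$ such that $\rho\in C([0,T];V^*)\cap W^{1,2}_{\rm loc}((0,T];V^*)$ and
$$\partial_t\rho+Au=0\ \text{ for a.e. }t,\qquad \rho(0)=\rho_0 .$$

**Theorem.**

**(i)** *Any two weak solutions satisfy $\|\rho(t)-\tilde\rho(t)\|_*\le\|\rho_0-\tilde\rho_0\|_*$ for all $t\in[0,T]$. In particular, weak solutions are unique.*

**(ii)** *For every $u_0\in D$ there is a global weak solution with $u(0)=u_0$, and*
$$u\in C([0,\infty);V\cap L^q)\cap L^q(Q),\qquad w\in W^{1,2}(0,\infty;L^2),$$
$$\rho\in C^1([0,\infty);V^*)\cap C([0,\infty);L^{q'})\cap L^{q'}(Q).$$
*For all $0\le s\le t$,*
$$\frac1{q'}\|u(t)\|_q^q+\int_s^t\|u\|^2=\frac1{q'}\|u(s)\|_q^q,\tag{1}$$
$$\frac12\|u(t)\|^2+c_q\int_s^t\|\partial_tw\|_2^2=\frac12\|u(s)\|^2.\tag{2}$$
*If $q\ge2$, then $\partial_t\rho\in L^2(0,\infty;L^{q'})$.*

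*If $\rho_0\in L^\alpha$ with $1<\alpha<\infty$, and $\beta=(q-1)(\alpha-1)+1$, then $\rho\in C([0,\infty);L^\alpha)$, $u^{[\beta/2]}\in L^2(0,\infty;V)$, and for $0\le s\le t$*
$$\frac1\alpha\|\rho(t)\|_\alpha^\alpha+c_\beta\int_s^t\|u^{[\beta/2]}\|^2\le\frac1\alpha\|\rho(s)\|_\alpha^\alpha.\tag{3}$$

**(iii)** *For $u_0,\tilde u_0\in D$ and $t\ge0$,*
$$\int(\rho(t)-\tilde\rho(t))_\pm\le\int(\rho_0-\tilde\rho_0)_\pm .\tag{4}$$
*Hence $L^1$ contraction and the comparison principle hold. Moreover $\rho\in W^{1,1}_{\rm loc}((0,\infty);L^1)$ and*
$$\|Au(t)\|_1=\|\partial_t\rho(t)\|_1\le\frac Ct\|\rho_0\|_1\quad\text{for a.e. }t>0,\tag{5}$$
*where $C=2(q-1)/|q-2|$ if $q\ne2$, and $C=C(d,\theta)$ if $q=2$. If $q\neq 2$ and $\rho_0\ge0$, then*
$$(q-2)\,t\,\partial_t\rho\le(q-1)\rho\quad\text{a.e. in }Q.\tag{6}$$

This contains the whole main theorem of Akagi and Salin [1, Theorem 3.5]. They take $u_0\in V\cap L^q$ and require $\rho_0\in L^{(2^*_\theta)'}$ when $q$ exceeds the Sobolev exponent $2^*_\theta=2d/(d-2\theta)_+$. Such data lie in $D$ by Sobolev's inequality. They obtain (2) with "$\le$". For $u$ in $V$, $\partial_t\rho$ in $V^*$ and $\rho$ in $L^\alpha$, they obtain weak continuity and strong right-continuity. Their differential energy relations follow by differentiating (1) and (2).

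### Previous work

The proof in [1, §4] is the only proof of that whole theorem known to me. Parts of it are available by other routes.

- The Brezis–Kōmura theory [7, 13] gives weak solutions for data in $V^*$; see [5, 6].
- Chang [8] constructs weak solutions and proves comparison for general Dirichlet forms, using Rothe's method and Minty's trick.
- Collier and Hauer [9] use $L^1$ semigroup theory and the work of Bénilan and Gariepy [4] to obtain strong solutions. For a restricted class of bounded data they also compute the derivative of the energy almost everywhere.

### What is new

Like [1], we start from the implicit Euler scheme. The argument is then simplified as follows.

| Task | In [1] | Here |
|---|---|---|
| Discrete energy estimates | Four inequalities | Only $\lVert u_n\rVert\le\lVert u_0\rVert$ |
| Convergence | Three interpolants, compact embedding, Ascoli's theorem, identification of weak limits | One Cauchy estimate |
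| General data | First $\rho_0\in L^2$, then a second limit procedure | No extra step |
| Identity (1) and estimate (3) | Chain rule for subdifferentials of convex conjugates; (3) carried through both limits | One convexity inequality for both |
| $\partial_t\rho\in L^1$ for $q<2$ | Vector-valued BV functions and the theorem of [4] | Fatou's lemma and dominated convergence |

The proof also gives equality in (2) and strong continuity for all data in $D$. To my knowledge these are new in this generality.

Sections 2 and 3 replace all of [1, §4]. The statement in [1] includes (5) for $q=2$, but the scaling argument given there requires $q\ne2$. Section 4 supplies this linear case.

Several ingredients are classical. Step 1 and the test function for (4) are the standard ones, also used in [1]. The Cauchy estimate follows the Hilbert space argument of [13, 7]. Steklov averages appear in [5] and [1, Remark 4.5]. The convexity argument in Step 4 is in the spirit of Alt and Luckhaus [2], and the scaling in Step 5 is due to Bénilan and Crandall [3].

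## 2. Elementary facts

**(F1)** If $v_k$ is bounded in $V$ and $v_k\to v$ in measure, then $v\in V$, $v_k\rightharpoonup v$ in $V$, and $\|v\|\le\liminf\|v_k\|$. Indeed, the $L^2$ bound gives $v_k\to v$ in $L^1$, so $v$ is the only weak cluster point.

**(F2)** Let $g$ be nondecreasing and locally absolutely continuous, with $g(0)=0$. Put $\psi(r)=\int_0^r\sqrt{g'}$. By Cauchy–Schwarz,
$$(g(a)-g(b))(a-b)\ge(\psi(a)-\psi(b))^2.\tag{7}$$
Call $g$ *admissible* if it is also Lipschitz and piecewise $C^1$. For admissible $g$ and $v\in V$ we have $g(v),\psi(v)\in V$ and
$$\|g(v)\|\le\operatorname{Lip}(g)\|v\|,\qquad (v,g(v))\ge\|\psi(v)\|^2\ge0 .$$
For $\theta<1$ this follows from the definition of the norm and (7). For $\theta=1$ it follows from the chain rule in $H^1_0$. We shall use the admissible approximations of $r^{[p]}$, $p>0$, given by
$$P_{p,k}(r)=\int_0^r\min\{p|a|^{p-1},k\}\,da .$$

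**(F3)** By (F1) and (F2), the truncations $\max(-k,\min(v,k))$ of $v\in V$ converge weakly to $v$. So $V\cap L^\infty$ is indeed dense in $V$. By dominated convergence, $\langle f,v\rangle=\int fv$ whenever $f\in V^*\cap L^{q'}$ and $v\in V\cap L^q$.

Now define a function $K$ by $K(a,a)=c_q$ and
$$(a^{[q-1]}-b^{[q-1]})(a-b)=K(a,b)\,(a^{[q/2]}-b^{[q/2]})^2.\tag{8}$$
By (7), $K\ge c_q$. The function $K$ is continuous on $\mathbb R^2\setminus\{0\}$; on the diagonal this is the mean value theorem. Since $K$ is homogeneous of degree zero, it is also bounded. For $v,\tilde v\in D$, (8) and (F3) give
$$c_q\|v^{[q/2]}-\tilde v^{[q/2]}\|_2^2\le\langle v^{[q-1]}-\tilde v^{[q-1]},v-\tilde v\rangle.\tag{9}$$

**Lemma.** *Let $v_k\in D$, $\|v_k\|\le M$ and $v_k^{[q-1]}\to f$ in $V^*$. Then $f=v^{[q-1]}$ for a unique $v\in D$, and $\|v\|\le M$. Moreover $v_k\to v$ in $L^q$ and weakly in $V$, and $v_k^{[q-1]}\to v^{[q-1]}$ in $L^{q'}$.*

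*Proof.* By (9), $v_k^{[q/2]}$ is Cauchy in $L^2$. The power map $\varphi\mapsto\varphi^{[p/r]}$ is continuous from $L^p$ to $L^r$. Hence $v_k\to v$ in $L^q$ and $v_k^{[q-1]}\to v^{[q-1]}$ in $L^{q'}$ for some $v$. Testing with $V\cap L^\infty$ gives $f=v^{[q-1]}$, which determines $v$. The rest is (F1). ∎

## 3. Proof of the theorem

### Step 1. Uniqueness

A weak solution satisfies $u(t)\in D$ for a.e. $t$. Since $(f,Av)_{V^*}=\langle f,v\rangle$, inequality (9) gives
$$\frac12\frac d{dt}\|\rho-\tilde\rho\|_*^2=-\langle\rho-\tilde\rho,u-\tilde u\rangle\le0\quad\text{a.e.}$$
Together with continuity at $t=0$, this proves (i). Taking $\tilde u=0$ gives $\int_0^T\|u\|_q^q\le\frac12\|\rho_0\|_*^2$. So every global weak solution has $u\in L^q(Q)$, $\rho\in L^{q'}(Q)$ and $w\in L^2(Q)$.

### Step 2. Existence and $L^1$ contraction

Let $u_0\in D$, $M=\|u_0\|$ and $\tau>0$. Given $u_{n-1}\in D$, let $u_n$ minimize the continuous, strictly convex, coercive functional
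$$\frac1q\|v\|_q^q+\frac\tau2\|v\|^2-\int\rho_{n-1}v$$
on the reflexive space $V\cap L^q$. The Euler–Lagrange equation shows that $u_n\in D$ and
$$\rho_n-\rho_{n-1}+\tau Au_n=0\quad\text{in }V^*.\tag{10}$$
Testing with $u_n-u_{n-1}$ and using (9) gives $(u_n,u_n-u_{n-1})\le0$. Hence $\|u_n\|\le M$ for all $n$.

Put $u^\tau(t)=u_{\lceil t/\tau\rceil}$ and $f^\tau(t)=\rho_0-\int_0^tAu^\tau$. Then $f^\tau$ is $M$-Lipschitz in $V^*$ and $f^\tau(n\tau)=\rho_n$, so $\|f^\tau(t)-\rho^\tau(t)\|_*\le M\tau$. For two step sizes $\tau,\sigma$, (9) gives
$$\begin{aligned}\frac12\frac d{dt}\|f^\tau-f^\sigma\|_*^2&=-\langle f^\tau-f^\sigma,u^\tau-u^\sigma\rangle\\&\le-\langle\rho^\tau-\rho^\sigma,u^\tau-u^\sigma\rangle+2M^2(\tau+\sigma)\le2M^2(\tau+\sigma).\end{aligned}$$
Thus, for every $t$, $f^\tau(t)$ and $\rho^\tau(t)$ converge in $V^*$ as $\tau\to0$ to a common limit, which is Lipschitz in $t$.

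By the Lemma, this limit is $\rho(t)=u(t)^{[q-1]}$ with $u(t)\in D$ and $\|u(t)\|\le M$. Also $u^\tau(t)\rightharpoonup u(t)$ in $V$ and $\rho^\tau(t)\to\rho(t)$ in $L^{q'}$. The Lemma applied to $u(t_k)$, with $t_k\to t$, shows that $u$ is continuous in $L^q$ and weakly continuous in $V$, and that $\rho$ is continuous in $L^{q'}$. Testing the definition of $f^\tau$ with $\varphi\in V$ and using dominated convergence, we get
$$\rho(t)=\rho_0-\int_0^tAu .\tag{11}$$
So $u$ is a global weak solution.

Weak continuity and $\|u(t)\|\le\|u_0\|$ imply that $u(t)\to u_0$ in $V$ as $t\downarrow0$. For any $s\ge0$, Step 1 identifies $u(s+\cdot)$ with the solution constructed from $u(s)\in D$. Hence $u$ is right-continuous in $V$ at every time.

To prove (4), subtract the equations (10) for two data and test with $g(u_n-\tilde u_n)$, where $g(r)=\min(kr_+,1)$. By (F2),
$$\int(\rho_n-\tilde\rho_n)\,g(u_n-\tilde u_n)\le\int(\rho_{n-1}-\tilde\rho_{n-1})_+ .$$
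As $k\to\infty$ the left side tends to $\int(\rho_n-\tilde\rho_n)_+$. Iterate and let $\tau\to0$. Exchanging the data gives the other sign.

### Step 3. The energy equality

For $h>0$ put
$$\delta_hf(t)=\frac{f(t+h)-f(t)}h,\qquad m_h(t)=\frac1h\int_t^{t+h}u,\qquad K_h=K\big(u(x,t+h),u(x,t)\big).$$
Then $m_h'=\delta_hu$ a.e., and $Am_h=-\delta_h\rho$ by (11). Therefore $\frac12\frac d{dt}\|m_h\|^2=-\int\delta_h\rho\,\delta_hu$. By (8), this integrates to the exact identity
$$\frac12\|m_h(t)\|^2+\int_s^t\!\!\int_\Omega K_h\,|\delta_hw|^2=\frac12\|m_h(s)\|^2 .\tag{12}$$

Since $K_h\ge c_q$ and $\|m_h\|\le M$, the difference quotients $\delta_hw$ are bounded in $L^2(Q)$. Hence $w\in W^{1,2}(0,\infty;L^2)$ and $\delta_hw\to\partial_tw$ strongly in $L^2(Q)$.

From now on we use the representative $w(x,t)=w(x,0)+\int_0^t\partial_tw(x,r)\,dr$, and the corresponding representatives of $u$ and $\rho$. For a.e. $x$, the function $w(x,\cdot)$ is locally absolutely continuous. So $\partial_tw$ is a classical derivative a.e., and
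$$\partial_tw=0\quad\text{a.e. on }\{w=0\}.\tag{13}$$

On $\{w\ne0\}$ we have $K_h\to c_q$ a.e., by continuity of $K$. Since $K$ is bounded, (13) and dominated convergence give
$$K_h|\delta_hw|^2=K_h\big(|\delta_hw|^2-|\partial_tw|^2\big)+K_h|\partial_tw|^2\longrightarrow c_q|\partial_tw|^2\quad\text{in }L^1(Q).$$
By right-continuity, $m_h(t)\to u(t)$ in $V$ for every $t$. Letting $h\to0$ in (12) proves (2).

In particular $\|u(t)\|$ is continuous. With weak continuity this gives $u\in C([0,\infty);V)$. Then (11) gives $\rho\in C^1([0,\infty);V^*)$.

### Step 4. The Lebesgue norms

Let $g$ be admissible and put $G(r)=\int_0^rg(a^{[1/(q-1)]})\,da$. Then $G$ is convex, $G'(\rho)=g(u)$, and $0\le G(\rho)\le\operatorname{Lip}(g)|u|^q$. By convexity and (F3),
$$\langle\rho(t)-\rho(s),g(u(s))\rangle\le\int G(\rho(t))-\int G(\rho(s))\le\langle\rho(t)-\rho(s),g(u(t))\rangle .$$
Here $\rho$ is $C^1$ in $V^*$, and $g(u)$ is weakly continuous in $V$ by (F1) and (F2). Dividing by $t-s$ and letting $t\to s$ shows that $\int G(\rho)$ has the continuous derivative $-(u,g(u))$. Thus
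$$\int G(\rho(t))+\int_s^t(u,g(u))=\int G(\rho(s)).\tag{14}$$
The choice $g(r)=r$ gives (1).

Now let $\rho_0\in L^\alpha$ and take $g_k=P_{\beta-1,k}$. The associated functions satisfy $G_k(r)\uparrow|r|^\alpha/\alpha$ and $\psi_k(r)\to\sqrt{c_\beta}\,r^{[\beta/2]}$. Since $g_{k+1}-g_k$ is admissible, the nonnegative numbers $(u(t),g_k(u(t)))$ increase to a limit $I(t)\in[0,\infty]$. Monotone convergence in (14) gives
$$\frac1\alpha\|\rho(t)\|_\alpha^\alpha+\int_s^tI=\frac1\alpha\|\rho(s)\|_\alpha^\alpha .$$
Taking $s=0$ shows that $I\in L^1(0,\infty)$ and that $\|\rho(t)\|_\alpha$ is bounded and continuous.

By (F2), $\|\psi_k(u)\|^2\le I$. By (F1), $\psi_k(u)\rightharpoonup\sqrt{c_\beta}\,u^{[\beta/2]}$ in $V$ at every time where $I<\infty$. So $u^{[\beta/2]}$ is measurable with values in $V$, and $c_\beta\|u^{[\beta/2]}\|^2\le I$. This proves (3) and $u^{[\beta/2]}\in L^2(0,\infty;V)$.

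Finally, $\rho$ is continuous in $L^{q'}$ and bounded in $L^\alpha$, hence weakly continuous in $L^\alpha$. Its $L^\alpha$ norm is continuous, so $\rho\in C([0,\infty);L^\alpha)$ by uniform convexity.

### Step 5. The time derivative of $\rho$

We have $\rho=w^{[p]}$ with $p=2/q'$. Define
$$z=p|w|^{p-1}\partial_tw\ \text{ on }\{w\ne0\},\qquad z=0\ \text{ on }\{w=0\}.$$
By (13), the derivatives $\partial_tP_{p,k}(w)=P_{p,k}'(w)\,\partial_tw$ are bounded in modulus by $|z|$ and tend to $z$ a.e. Dominated convergence therefore shows that
$$\rho(t)-\rho(s)=\int_s^tz\qquad\text{whenever }z\in L^1(\Omega\times(s,t)).\tag{15}$$
In that case, comparison with (11) gives $z=\partial_t\rho=-Au$ at a.e. time in $(s,t)$. So it only remains to estimate $z$.

For $q\ge2$, Hölder's inequality and (1) give
$$\|z\|_{q'}\le p\,\|u_0\|_q^{(q-2)/2}\|\partial_tw\|_2 .$$
Hence $\partial_t\rho\in L^2(0,\infty;L^{q'})$. This completes (ii).

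For $q\ne2$, put $\kappa=(2-q)/(q-1)$. For $\mu>1$, the function $\mu\rho(\mu^\kappa t)$ corresponds to the solution with datum $\mu\rho_0$, because $1+\kappa=1/(q-1)$. By (4),
$$\int\Big(\frac{\mu\rho(\mu^\kappa t)-\rho(t)}{\mu-1}\Big)_\pm\le\int(\rho_0)_\pm .$$
As $\mu\downarrow1$, the quotient tends to $\rho+\kappa tz$ a.e. on $\{w\ne0\}$. On $\{w=0\}$ we have $\rho+\kappa tz=0$. Fatou's lemma gives
$$\int\big(\rho(t)+\kappa t\,z(t)\big)_\pm\le\int(\rho_0)_\pm\quad\text{for a.e. }t>0.\tag{16}$$

Add these two inequalities and use $\|\rho(t)\|_1\le\|\rho_0\|_1$, which follows from (4). The result is
$$|\kappa|\,t\,\|z(t)\|_1\le2\|\rho_0\|_1 .$$
By (15), $\rho\in W^{1,1}_{\rm loc}((0,\infty);L^1)$ and (5) holds. If $\rho_0\ge0$, then (16) with the lower sign says that $\rho+\kappa t\,\partial_t\rho\ge0$, which is (6).

The theorem is now proved, except for the estimate (5) when $q=2$.

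## 4. Estimate (5) in the linear case

For $q=2$, estimate (5) expresses analyticity on $L^1$ of the Dirichlet semigroup; see [14, 12] for approaches through kernel bounds. We give a direct proof. It uses the idea of Kato's criterion [11], together with Glück's observation [10] that this criterion combines well with domination.

Here $D=V$ and $\rho=w=u$. By (ii) and (4), the linear maps $S(t):u_0\mapsto u(t)$ extend to a strongly continuous semigroup of positive contractions on $L^1$.

Let $B$ be the operator on $L^2(\mathbb R^d)$ defined by the same bilinear form on all of $H^\theta(\mathbb R^d)$. Then $e^{-tB}$ is convolution with the Gaussian or symmetric stable probability density
$$\Gamma_t(x)=t^{-d/(2\theta)}\,\Gamma_1(t^{-1/(2\theta)}x),$$
which is continuous and positive at $0$. Hence $\gamma=\int\max(\Gamma_t,\Gamma_{2t})$ is independent of $t$, and $\gamma<2$.

**Domination.** Let $0\le u_0\in V$. Compare the iterates (10) with $\bar u_n=(1+\tau B)^{-n}u_0\ge0$. The function $\varphi=(u_n-\bar u_n)_+$ lies in $V$, since $\varphi\in H^\theta(\mathbb R^d)$ and $0\le\varphi\le|u_n|$. Testing both equations with it gives
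$$\|\varphi\|_2^2\le\int(u_{n-1}-\bar u_{n-1})\varphi .$$
By induction $u_n\le\bar u_n$. Letting $\tau=t/n\to0$ and using density, we obtain
$$0\le S(t)f\le\Gamma_t*f\qquad(0\le f\in L^1).\tag{17}$$

**Resolvent bound.** We work on complex $L^1$, and $\|\cdot\|_{\rm op}$ denotes the operator norm. By approximation with simple functions, this norm can be computed on nonnegative functions. For $\lambda=a+ib$ with $a>0$, let $R=R(\lambda)=\int_0^\infty e^{-\lambda t}S(t)\,dt$. Then $\|R\|_{\rm op}\le1/a$.

If $b\ne0$, put $h=\pi/|b|$ and $T=e^{-ah}S(h)$. By (17), $|Tf-T^2f|\le\max(\Gamma_h,\Gamma_{2h})*f$ for $f\ge0$. Thus $\|T-T^2\|_{\rm op}\le\gamma$. Moreover,
$$(1+T)R=\int_0^he^{-\lambda t}S(t)\,dt,\qquad 2R=(2-T)(1+T)R-(T-T^2)R .$$
It follows that $(2-\gamma)\|R\|_{\rm op}\le3h$. Combining the two bounds on $R$,
$$\|\lambda R(\lambda)\|_{\rm op}\le N:=1+\frac{3\pi}{2-\gamma}\qquad(\operatorname{Re}\lambda>0).$$

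**Inversion.** For $u_0\in V$, part (ii) gives $\partial_tu\in L^2(0,\infty;L^1)$. Since $R'=-R^2$, the Laplace transform of $t^2\partial_tu$ is
$$(\lambda Ru_0-u_0)''=2(\lambda R^3-R^2)u_0 .$$
Its $L^1$ norm is at most $4N^3|\lambda|^{-2}\|u_0\|_1$. Fourier inversion on the line $\operatorname{Re}\lambda=a$ gives
$$e^{-at}t^2\|\partial_tu(t)\|_1\le\frac{2N^3}a\|u_0\|_1$$
for a.e. $t$ and all rational $a>0$. Letting $a\to1/t$ proves (5) with $C=2eN^3$. ∎

## 5. Two consequences

**Every weak solution is an energy solution for positive times.** Any weak solution has $u(s)\in D$ for a.e. $s$. By (i) and (ii), it therefore belongs to $C((0,T];V)$ and satisfies (2) for all $0<s\le t\le T$. For $q>2^*_\theta$, [1, Remark 4.5] obtains only the inequality, and only for a.e. $s$.

**The Rayleigh quotient is nonincreasing.** In [1, §5] this requires a decomposition of BV derivatives, because the energy is not known there to be absolutely continuous. By (1) and (2), both $E=\|u\|^2$ and $L=\|u\|_q^q=\|w\|_2^2$ are absolutely continuous, with
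$$E'=-2c_q\|\partial_tw\|_2^2,\qquad L'=-q'E=2\int w\,\partial_tw .$$
Hence, as long as $u\neq0$, the quotient $\|u\|^2/\|u\|_q^2=EL^{-2/q}$ satisfies
$$L^{1+2/q}\,(EL^{-2/q})'=2c_q\Big[\Big(\int w\,\partial_tw\Big)^2-\|w\|_2^2\,\|\partial_tw\|_2^2\Big]\le0 .$$
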